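# Asymptotically Exact Probability of Quarkonium Dissociation in a Constant Electric Field

Claude

*Autonomous unpublished manuscript*

**Abstract**—The tunnel decay probability of quarkonium, including its preexponential factor, is derived from the three-dimensional Schrödinger equation for logarithmic and sublinear power-law confining potentials and for arbitrary orbital momentum. The relative error is proved to be $O(F^{1/3})$ as the field $F$ tends to zero. For the Martin potential, the field dependence is found in closed form.

Charmonium and bottomonium are well described by a Schrödinger equation with a confining potential. The common choices are the logarithmic potential of Quigg and Rosner [1], the Martin potential $A+Br^{0.1}$ [2], and the Cornell potential [3]. In the first two models, the potential grows more slowly than $r$, so that an arbitrarily weak constant field makes the levels quasi-stationary. Ishkhanyan and Krainov [4] estimated the resulting decay probability for the $s$ states in the Martin model. They treated the motion as one-dimensional and kept only the principal term of the tunnel exponent. Their earlier work [5] gave semiclassical rates for one-dimensional power-law and logarithmic potentials.

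In three dimensions, the preexponential factor is known for potentials that vanish at infinity [6, 7], with a rigorous proof for hydrogen [8]. That theory uses the asymptotic separation of variables in parabolic coordinates, which fails for a confining potential. The description of transverse motion near an escape path by a Riccati equation goes back to Banks, Bender, and Wu [9], and we borrow this idea. Rigorous widths of this kind are known for states at the bottom of a smooth well as $\hbar\to0$ [10]. Our limit is different, since the bound state stays fully quantum while the barrier grows in both height and length.

Here we prove an asymptotically exact formula, Eq. (28), for the logarithmic potential and for all power laws $r^s$ with $0<s<1$, with or without an attractive singular term. To our knowledge, it has not been obtained before. The Cornell case $s=1$, in which a weak field causes no decay, is not considered.

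Let the confining term be $Br^s$, or $B\ln r$ (to which we assign $s=0$). We put $\hbar=1$ and measure lengths in units of $a_q=(m_qB)^{-1/(2+s)}$ and energies in units of $1/(m_qa_q^2)$, where $m_q$ is the quark mass. Up to an additive constant, the Hamiltonian of relative motion is

$$H=-\Delta+V(r)-Fr\cos\theta,\qquad V=U(r)-\frac{\alpha}{r^{q}},\qquad U=r^s\ \text{ or }\ \ln r. \tag{1}$$

Here, $\alpha\ge0$, $0<q<2$, and $F=e_q\mathcal E m_qa_q^3>0$ for a quark charge $e_q$ and field $\mathcal E$.

We fix the projection $m\ge0$ of the orbital momentum on the field (its sign is immaterial). Let $\psi_0=u_0(r)Y_{lm}/r$ be a normalized bound state at $F=0$ with energy $\varepsilon_0$. We assume that no other state with this $m$ has the same energy, which is automatic for the lowest level with given $m$. By the Liouville–Green theorem [11, Chap. 6], at large $r$ we have

$$u_0=\frac{C}{\sqrt{p_0}}\exp\Big(-\int_0^r p_0\,dx\Big)\big[1+O(1/r)\big],\qquad -\frac{u_0'}{u_0}=p_0+O(1/r), \tag{2}$$

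where $p_0=(V-\varepsilon_0)_+^{1/2}$. This defines the field-independent coefficient $C>0$. Below, $\lesssim$ denotes an inequality up to a constant factor independent of $F$ and of the coordinates, $\asymp$ denotes such an inequality in both directions, and $F$ is sufficiently small.

Let us first define the quasi-stationary state. We regard $u=r\psi$ as a function of $r$ whose values are functions on the unit sphere with the given $m$. Their norm is $\|\cdot\|$, and their scalar product $\langle\cdot,\cdot\rangle$ is antilinear in the first argument. If $\Lambda$ is the squared orbital momentum, the Schrödinger equation reads

$$u''=Q(r)u,\qquad Q(r)=\Lambda/r^2+V(r)-E-Fr\cos\theta. \tag{3}$$

For a complex contour $r=\zeta(t)$ starting at the origin, we put

$$a(\Phi,u)=ie^{-2i\beta}\int_0^\infty\Big[\frac{\langle\Phi_t,u_t\rangle}{\zeta_t}+\zeta_t\langle\Phi,Q(\zeta)u\rangle\Big]dt,\qquad \beta=\frac\pi8 . \tag{4}$$

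Let $\mathcal V$ be the space of $u$ for which $\psi=u/t$, $\nabla\psi$, and $U_+^{1/2}\psi$ lie in $L^2(\mathbb R^3)$. A solution on the contour is a $u\in\mathcal V$ with $a(\Phi,u)=0$ for all $\Phi\in\mathcal V$ of bounded support. As usual in the method of complex rotation [12], $E$ is a quasi-stationary energy if a nonzero solution exists on the ray $\zeta=e^{i\beta}t$.

On this ray, the field contributes to (4) the purely imaginary potential $-iFt\cos\theta$. The rest of the form is bounded on $\mathcal V$. Its real part contains $|\nabla\psi|^2$ and $U|\psi|^2$ with the positive coefficients $\sin3\beta$ and $\sin[(1-s)\beta]$. The singularities at the origin have relative form bound zero. Hence the real part becomes coercive after a large constant $M$ is added.

The inhomogeneous problem for $a+M$ then has a unique solution in $\mathcal V$, bounded uniformly in $F$. For existence, we truncate the imaginary potential, apply the Lax–Milgram lemma, and take a weak limit. For uniqueness, we test with $u$ times a real cutoff and take the real part. The imaginary potential drops out, and the cutoff can be removed. The same step justifies the energy estimates below.

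The solution operator $T_F$ is compact in $L^2$, because $U\to\infty$. If $F_j\to0$ and $f_j\to f$ weakly, every weak limit point of $T_{F_j}f_j$ in $\mathcal V$ equals $T_0f$. By compactness, $T_F\to T_0$ in norm. At $F=0$, rotation preserves the eigenvalues and their multiplicities [13], so exactly one energy $E$ tends to $\varepsilon_0$.

The unperturbed state decays exponentially, and the reduced resolvent preserves this property (the Combes–Thomas argument [13]). Truncated perturbation series therefore solve the rotated equation to any order in $F$. Applying the rank-one spectral projection, which converges in norm, we see that the series for $E$ is asymptotic. Its coefficients are analytic in the dilation parameter and invariant under real dilations. They are thus the usual real coefficients, and the odd ones vanish by parity. Consequently,

$$E=\varepsilon-\frac{iw}{2},\qquad \varepsilon=\varepsilon_0+O(F^2),\qquad w=O(F^j)\ \text{ for every } j. \tag{5}$$

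The quantity $w$ is the required decay probability per unit time.

The subbarrier momentum and the action along the field direction are

$$p(r)=\sqrt{V(r)-\varepsilon-Fr},\qquad S=\int_{r_0}^{L}p\,dr, \tag{6}$$

where $r_0<L$ are the two zeros of the concave function $p^2$. We fix a large radius $R$ independent of $F$. For $r\ge R$, we have $V-\varepsilon-rV'\asymp U$, and $U/r^\sigma$ is nonincreasing for $\sigma=\max(s,1/2)$. The identity $p^2=r\int_r^L(V-\varepsilon-xV')x^{-2}dx$ then gives, for $R\le r\le L$,

$$\begin{gathered}p^2\asymp U(r)\Big(1-\frac rL\Big),\qquad \int_r^L\frac{dx}{x^2p}\lesssim\frac1{r\sqrt{U(r)}},\\ FL\asymp U(L),\qquad \kappa^3\equiv F-V'(L)\asymp F.\end{gathered} \tag{7}$$

In particular, $L\gtrsim1/F$, and $L$ is bounded by a power of $1/F$.

Following the idea of exterior scaling [14], we now bend the contour so that it is real up to the exit point $L$. Take $\zeta=\lambda t$ for $t\le1$ and $\zeta=\lambda+e^{i\beta}(t-1)$ for $t\ge1$. Let $\lambda$ range over a small neighborhood of the arc $|\lambda|=L$, $0\le\arg\lambda\le\beta$. The kinetic and centrifugal terms keep positive real parts. The unbounded imaginary potential, $-iF(t-1)_+\cos\theta$, does not depend on $\lambda$. Hence, for large $M$, the solution operator $T(\lambda)$ is compact and analytic in $\lambda$.

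For $\arg\lambda=\beta$, the contour is the original ray, so $1-MT(\lambda)$ is not invertible. By the analytic Fredholm theorem [13], it is then nowhere invertible. Thus a nonzero solution $u$ with the same $E$ exists for $\lambda=L$. From now on, we use this contour, with $t$ the arc length.

Put $\xi=1-\cos\theta$, so that $Q=\Lambda/\zeta^2+p^2+F\zeta\xi+iw/2$. On the inclined part of the contour,

$$\mathrm{Re}\big[ie^{-i\beta}(p^2+F\zeta\xi)\big]=\Pi(t)+FL\xi\sin\beta,\qquad \Pi(t)=-\mathrm{Im}\int_L^tV'(\zeta)\,dt'.$$

Here, $\Pi\ge0$, and $\Pi\gtrsim1$ for $t\ge2L$. Setting $\Pi=p^2$ for $t\le L$, we have, for all $\Phi\in\mathcal V$ vanishing at $t\le R$,

$$\mathrm{Re}\,a(\Phi,\Phi)\gtrsim[\Phi]^2\equiv\int_R^\infty\big(\|\Phi_t\|^2+\Pi\|\Phi\|^2\big)dt, \tag{8}$$

$$\|\Phi(t)\|^2\lesssim(\kappa^{-1}+|t-L|)\,[\Phi]^2. \tag{9}$$

Indeed, $p^2\asymp\kappa^2$ for $1\le\kappa(L-t)\le2$. Hence (9) holds at some point of this interval, and the Schwarz inequality extends it to all $t$. It follows that $\int\|\Phi\|^2dt\lesssim L^2[\Phi]^2$. By (5), the term containing $w$ is then negligible. All other terms of $\mathrm{Re}\,a$ are nonnegative, which proves (8).

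Let us check that the field hardly changes the state inside the well. Take $\Phi=\chi u$, where $\chi=0$ for $t\le R$ and $\chi=\exp[c\min(t,L/2)]$ for $t\ge R+1$. The equation for $u$ and (8) give $[\chi u]^2\lesssim\int\chi_t^2\|u\|^2dt$. For small $c>0$, the part $t>R+1$ of this integral is absorbed on the left. Thus $u$ decays exponentially up to $L/2$, uniformly in $F$, and its norm beyond $L/2$ is exponentially small.

Cutting $u/r$ off between $L/4$ and $L/2$, we obtain a function $\tilde\psi$ for which $(H|_{F=0}-\varepsilon_0)\tilde\psi$ has relative norm $O(F)$. Since $\varepsilon_0$ is simple and isolated, we can normalize $u$ so that

$$\int_0^L\|u\|^2dr=1+O(F),\qquad u(R)=u_0(R)Y_{lm}+O(F). \tag{10}$$

By interior elliptic estimates, the second relation holds with any fixed number of angular derivatives.

We turn to the subbarrier region and begin with the radial motion. Consider a solution of

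$$y''=\big[p^2+l(l+1)/r^2\big]y,\qquad y(L)=0. \tag{11}$$

We make the Langer substitution [11, Chap. 11]

$$y=\sqrt\pi\,Ce^{-S}K^{-1/2}W(Z),\qquad \tfrac23Z^{3/2}=\int_r^Lp\,dx,\qquad K=-Z'=pZ^{-1/2}. \tag{12}$$

Here, $K(L)=\kappa$, $K'/K=O(1/r)$, and $K''/K=O(1/r^2)$. For $r\le L/2$, these bounds follow from (7). For $r\ge L/2$, they follow on factoring $L-r$ out of $p^2$, since the remaining factor is $\asymp F$ and has $j$th derivative $O(FL^{-j})$. Equation (11) becomes $W''=(Z+\rho)W$ with $|\rho|\lesssim(rK)^{-2}$.

We give $W$ the same initial data at $Z=0$ as $W_0=\mathrm{Bi}-\sqrt3\,\mathrm{Ai}$, namely $W_0(0)=0$ and $W_0'(0)=1/(\pi\mathrm{Ai}(0))$. The standard properties of the Airy functions give

$$\frac{W_0'}{W_0}=\sqrt Z+O\Big(\frac1Z\Big)\asymp\sqrt Z+\frac1Z,\qquad W_0^2\int_Z^\infty \frac{dZ'}{W_0^{2}}=\pi W_0\mathrm{Ai}\asymp\frac{W_0}{W_0'}.$$

We integrate the equation $[W_0^2(W/W_0)']'=\rho W_0W$ and use Gronwall's inequality. By (7), $\int_0^Z|\rho|Z'^{-1/2}dZ'\lesssim1/(r\sqrt U)$. Therefore $W/W_0=1+O(1/r)$, and the $r$ derivative of this ratio is $O(1/r)$. With the notation $P=-y'/y$ and $d=r(1-r/L)$, we obtain $y>0$ on $[R,L)$ and

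$$P\asymp p+\frac1d,\qquad |P-p|\lesssim\frac1d,\qquad |P'|\lesssim\frac Pd,\qquad y^2\int_R^r\frac{dx}{y^2}\lesssim\frac1P. \tag{13}$$

The third bound uses $P'=P^2-p^2-l(l+1)/r^2$. Since $p^2\asymp\kappa^3(L-r)$ for $r\ge L/2$, it also follows that

$$\int_R^L\Big|\frac1P-\frac1p\Big|dr+\int_{L/2}^L\frac{dr}{P^2d}\lesssim\ln L+\kappa^{-2}\lesssim F^{-2/3}. \tag{14}$$

We match $y$ to $u_0$ at $r_*=F^{-1/3}$. On $[R,r_*]$ we have $|p-p_0|\lesssim Fr$, and the two actions up to $R$ differ by $O(F)$. Comparison of (2) and (12) thus gives $y(r_*)/u_0(r_*)=1+O(F^{1/3})$.

For $P_0=-u_0'/u_0$, we have $(P-P_0)'=(P+P_0)(P-P_0)+O(Fr)$, where $P+P_0\gtrsim1$. Integration backward from $r_*$ gives $\int_R^{r_*}|P-P_0|dr\lesssim1/r_*+Fr_*^2$. Hence

$$y(R)=u_0(R)\big[1+O(F^{1/3})\big],\qquad y'(L)^2=\frac{\kappa\,C^2e^{-2S}}{\pi\mathrm{Ai}(0)^2}. \tag{15}$$

Let us now include the angular motion. We write $u=u_1+u_2$ for $t\ge R$. The function $u_1$ solves (3) in the shell $R<r<L$ with $u_1(R)=u(R)$ and $u_1(L)=0$, and it is zero beyond $L$. This Dirichlet problem has a unique smooth solution because $\mathrm{Re}\,Q\ge0$ in the shell. Put

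$$Y_{lm}=Y(\xi)\sin^m\theta\,e^{im\varphi},\qquad u_1=y(r)\,v(r,\xi)\sin^m\theta\,e^{im\varphi},\qquad N=m+1,$$

where $Y$ is a polynomial. Then $v(R,\xi)=Y+O(F^{1/3})$ by (10) and (15), and $(\mathcal L+iw/2)v=0$, where

$$\begin{gathered}\mathcal L=-\partial_r^2+2P\partial_r+Fr\xi+\frac{\Lambda_m-l(l+1)}{r^2},\\ \Lambda_m=-\xi(2-\xi)\partial_\xi^2-2N(1-\xi)\partial_\xi+mN.\end{gathered} \tag{16}$$

We approximate $v$ by a beam that narrows along the field:

$$v_0=Y(\xi)\exp[-Nb(r)-\gamma(r)\xi], \tag{17}$$

$$P\gamma'=\frac{Fr}2-\frac{\gamma^2}{r^2},\qquad Pb'=\frac{\gamma}{r^2},\qquad \gamma(R)=b(R)=0. \tag{18}$$

These functions satisfy

$$\gamma'\ge0,\qquad \gamma^2\le\frac{Fr^3}{2},\qquad \gamma\lesssim\frac{Fr^2}{\sqrt U}\lesssim1+\gamma,\qquad 0\le b\lesssim1. \tag{19}$$

The first two statements hold because $\gamma$ cannot cross the increasing curve $(Fr^3/2)^{1/2}$. The other upper bounds on $\gamma$ and $b$ follow by integrating (18) with the help of (7). For the lower bound on $1+\gamma$, we may take $r\ge2R$. If $\gamma^2\le Fx^3/4$ throughout $r/2\le x\le3r/4$, we integrate $\gamma'\ge Fx/(4P)$ over this interval. Otherwise, $\gamma(r)\gtrsim(Fr^3)^{1/2}$, which suffices since $Fr\lesssim U$.

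Put $h=Fr/(1+\gamma)$. By (19), $\gamma/r^2\lesssim h\lesssim\min(Fr,\sqrt U/r)$, and hence $h/P\lesssim1/d$. Equations (18), their derivatives, and (13) now give

$$\Big(b'+\frac{\gamma'}{1+\gamma}\Big)^2+|b''|+\frac{|\gamma''|}{1+\gamma}\lesssim\frac h{Pd},\qquad \int_R^L\frac{h\,dr}{P^2d}\lesssim F^{1/3}. \tag{20}$$

In the integral, we used $h\lesssim F^{1/2}U^{1/4}$ for $r\le L/2$, and $h\lesssim F$ together with (14) for $r\ge L/2$.

To estimate the error of (17), we introduce $X=\gamma\xi$, $J=1+X/N$, and the weight $\omega=J^{-N}$. Since $\xi\le(2+X)/(1+\gamma)$, relation (20) implies $|\partial_r^2v_0|+|\partial_r^2\omega|\lesssim h\omega/(Pd)$. Using $\Lambda_mY=l(l+1)Y$ and (18), we find

$$\mathcal Lv_0=-\partial_r^2v_0+\frac{Xe^{-Nb-X}}{r^2}\big[(X-2N)Y+2(2-\xi)Y'\big].$$

As $\sqrt X\lesssim\sqrt F\,r$, it follows that

$$|(\mathcal L+iw/2)v_0|\le e_1\omega,\qquad e_1=\mathrm{const}\cdot\Big(\frac{\sqrt F}{r}+\frac h{Pd}\Big). \tag{21}$$

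For the weight itself, (18) and (19) give $2P\omega_r+Fr\xi\omega\ge2\gamma X\omega/r^2$. Therefore

$$\mathcal L\omega\ge\frac{2\gamma}{r^2}\Big[X-\frac{X}{J^2}-\frac{X}{NJ^2}+\frac NJ\Big]\omega-e_2\omega\ge-e_2\omega,\qquad e_2=\mathrm{const}\cdot\Big(\frac1{r^2}+\frac h{Pd}\Big). \tag{22}$$

For $i=1,2$, define $G_i(r)=\int_R^rdx\,y(x)^{-2}\int_x^Ly^2e_i\,dx'$. These functions increase and obey $-G_i''+2PG_i'=e_i$. By (13), $G_i\lesssim\int_R^Le_i\,dr/P$, so that $G_1\lesssim F^{1/3}$ and $G_2\lesssim1/R+F^{1/3}$. The constants in (7), (13), and (19)–(22) do not depend on $R$. We can therefore fix $R$ so that $G_2\le1/2$ for small $F$.

Let $\delta=O(F^{1/3})$ bound both $G_1$ and $|v-v_0|_{r=R}$, and put $k=\delta+G_1+4\delta G_2\le4\delta$. Since $k'\ge0$ and $\omega_r\le0$,

$$\mathcal L(k\omega)=k\mathcal L\omega+(e_1+4\delta e_2)\omega-2k'\omega_r\ge e_1\omega.$$

Multiplication by $y/r^{N}$ turns $\mathcal L$ into the operator $-\Delta+p^2+Fr\xi$ in a shell of dimension $2m+3$. Its potential is nonnegative, and the multiplied functions vanish at $r=L$. We apply Kato's inequality [13], in which the term $iw/2$ drops out, and then the maximum principle. The result is

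$$|v-v_0|\le k\omega\lesssim F^{1/3}\omega. \tag{23}$$

At $r=L$, we have $\gamma\asymp(\kappa L)^{3/2}\gtrsim1/F$ and $\int_0^2\omega^2\xi^md\xi\lesssim\gamma^{-N}$. Thus the derivative $f=u_1'(L-0)$ satisfies $\|f-f_0\|\lesssim F^{1/3}\|f_0\|$, where

$$\begin{gathered}f_0=y'(L)Y(0)e^{-Nb(L)-\gamma(L)\xi}\sin^m\theta\,e^{im\varphi},\\ \|f_0\|^2=\frac{\pi\,m!\,Y(0)^2y'(L)^2}{[\gamma(L)e^{2b(L)}]^{N}}\,[1+O(F)].\end{gathered} \tag{24}$$

The auxiliary quantities $P$ and $R$ can be eliminated from this expression. Define

$$p\gamma_*'=\frac{Fr}2-\frac{\gamma_*^2}{r^2},\qquad \gamma_*(r_0)=0,\qquad D=\gamma_*(L)\exp\Big(2\int_{r_0}^L\frac{\gamma_*\,dr}{r^2p}\Big). \tag{25}$$

On $[r_0,R]$, both $\gamma_*$ and its contribution to the integral are $O(F)$. For $r\ge R$, it obeys the upper bounds in (19). The difference $\gamma-\gamma_*$ satisfies a linear equation with the nonpositive coefficient $-(\gamma+\gamma_*)/(r^2P)$, whence

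$$|\gamma-\gamma_*|\lesssim F+F\int_R^rx\Big|\frac1P-\frac1p\Big|dx.$$

We insert this bound into the integral for $b$, change the order of integration, and use (7) and (14). This gives $\gamma(L)e^{2b(L)}=D[1+O(F^{1/3})]$.

It remains to find the current at the exit from the barrier. The function $u_2$ vanishes at $R$ and satisfies $a(\Phi,u_2)=-ie^{-2i\beta}\langle\Phi(L),f\rangle$ for test functions vanishing at $t\le R$. In other words, it is generated by a source at $r=L$. With $\tau=\zeta-L$, the outgoing Green function of $-\partial_\tau^2-\kappa^3\tau$ is

$$g=\frac\pi\kappa\begin{cases}[\mathrm{Bi}(0)+i\mathrm{Ai}(0)]\,\mathrm{Ai}(-\kappa\tau),&t\le L,\\ \mathrm{Ai}(0)\,[\mathrm{Bi}(-\kappa\tau)+i\mathrm{Ai}(-\kappa\tau)],&t\ge L.\end{cases} \tag{26}$$

On both parts of the contour, $|g|\lesssim\kappa^{-1}\exp(-c|\kappa\tau|^{3/2})$.

We compare $u_2$ with $\tilde u=-gf_0$, cut off between $L/2$ and $3L/4$ at an exponentially small cost. For $t\ge L/2$,

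$$|p^2+\kappa^3\tau|\lesssim F|\tau|^2/L,\qquad \|\Lambda f_0\|\lesssim\gamma(L)\|f_0\|,\qquad \|\xi f_0\|\lesssim\|f_0\|/\gamma(L).$$

Since $(\kappa L)^{-1/2}\lesssim F^{1/3}$, these bounds imply

$$\|(Q+\kappa^3\tau)f_0\|\lesssim F^{1/3}\kappa^2(1+|\kappa\tau|)^2\|f_0\|.$$

Together with (9), this yields $|a(\Phi,u_2-\tilde u)|\lesssim F^{1/3}\kappa^{-1/2}\|f_0\|[\Phi]$. We take $\Phi=u_2-\tilde u$ and apply (8) and then (9):

$$\|u_2(L)+g(0)f_0\|\lesssim F^{1/3}\kappa^{-1}\|f_0\|. \tag{27}$$

Green's identity for $u$ on $(0,L)$, minus the same identity for $u_2$ on $(R,L)$, gives the exact relation

$$w\Big(\int_0^L\|u\|^2dr-\int_R^L\|u_2\|^2dr\Big)=2\,\mathrm{Im}\langle u_2(L),f\rangle.$$

The first integral is $1+O(F)$ by (10). The second is $\lesssim L^2\kappa^{-1}\|f\|^2$ by (8) and (9), and so is exponentially small. By (26) and (27), the right-hand side equals $2\pi\kappa^{-1}\mathrm{Ai}(0)^2\|f_0\|^2[1+O(F^{1/3})]$. We substitute (15), (24), and

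$$Y(0)^2=\frac{2l+1}{4\pi}\,\frac{(l+m)!}{4^m(m!)^2(l-m)!}.$$

The Airy constants and $\kappa$ cancel, and we arrive at the main result. *For every potential (1) and every level that is nondegenerate at given $m$, the dissociation probability per unit time as $F\to0$ is*

$$\boxed{\,w=\frac{(2l+1)\,(l+m)!}{2^{2m+1}\,m!\,(l-m)!}\;\frac{C^2}{D^{m+1}}\;e^{-2S}\,\big[1+O(F^{1/3})\big],} \tag{28}$$

*where $C$, $S$, and $D$ are defined by (2), (6), and (25).*

The leading behavior of the transverse factor $D$ can be found explicitly. Put $r=Lx$, $p=(FL)^{1/2}\hat p$, and $\gamma_*=F^{1/2}L^{3/2}\hat\gamma$. As $F\to0$, we have $\hat p^2\to x^s-x$, while $\hat p^2\gtrsim x^\sigma(1-x)$ for $x\ge R/L$. The comparison argument used after (25) shows that $\hat\gamma$ converges. The integrand in (25) is dominated by a multiple of $x^{-\sigma}(1-x)^{-1/2}$, so we may pass to the limit there as well.

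In the limiting equation, the substitution $\hat\gamma=x^2\hat p\,\eta'/\eta$ gives $\hat p(x^2\hat p\,\eta')'=x\eta/2$. In the variable $x^{1-s}$, this is the hypergeometric equation. Its solution with $\eta(0)=1$ is

$$\eta={}_2F_1\Big(\nu,\frac\nu2;\frac{3\nu+1}2;x^{1-s}\Big),\qquad \nu=\frac1{1-s}. \tag{29}$$

The connection formula at $x=1$ gives

$$\eta(1)=\frac{\sqrt\pi\,\Gamma(\frac{3\nu+1}2)}{\Gamma(\frac{\nu+1}2)\Gamma(\nu+\frac12)},\qquad (\hat p\eta')(1)=\frac{\sqrt\pi\,\Gamma(\frac{3\nu+1}2)}{\nu\,\Gamma(\nu)\Gamma(\frac\nu2)}.$$

The scaled value of $D$ tends to the product of these two numbers. By the duplication formula,

$$D=D_sF^{1/2}L^{3/2}[1+o(1)],\qquad D_s=\frac{2^{3\nu-2}\,\Gamma^2(\frac{3\nu+1}2)}{\Gamma(\nu+1)\Gamma(2\nu)}. \tag{30}$$

For the logarithmic potential, $D_0=2$ and $L\sim F^{-1}\ln(1/F)$. The quantities in (28) then behave as

$$D\sim\frac2F\ln^{3/2}\frac1F,\qquad 2S\sim\frac4{3F}\ln^{3/2}\frac1F. \tag{31}$$

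Let us now evaluate the exponent for the pure power law $V=r^s$. At fixed $\varepsilon>0$, the Mellin transform of $S=\int_0^\infty(r^s-\varepsilon-Fr)_+^{1/2}dr$ is a product of two beta functions:

$$\int_0^\infty F^{\mu-1}S\,dF=\frac{\sqrt\pi}{2s}\,\frac{\Gamma(\mu)\Gamma(\vartheta)}{\Gamma(\mu+\vartheta+\frac32)}\,\varepsilon^{-\vartheta},\qquad \vartheta=\frac{(1-s)\mu-1}{s}-\frac12, \tag{32}$$

for $\mathrm{Re}\,\vartheta>0$. The poles of $\Gamma(\vartheta)$ lie at $\mu_k=(1+s/2-ks)/(1-s)$, $k=0,1,\dots$ By Stirling's formula, expression (32) is $O(|\mu|^{-2})$ in vertical strips. We can therefore shift the inversion contour to just left of $\mu=0$. If $1/s+1/2$ is not an integer, we obtain, locally uniformly in $\varepsilon$,

$$2S=\frac{\sqrt\pi}{1-s}\sum_{0\le k<\frac1s+\frac12}\frac{(-\varepsilon)^k\,\Gamma(\mu_k)}{k!\,\Gamma(\mu_k+\frac32-k)}F^{-\mu_k}+\frac{\sqrt\pi\,\Gamma(-\frac12-\frac1s)}{s\,\Gamma(1-\frac1s)}\,\varepsilon^{\frac12+\frac1s}+o(1). \tag{33}$$

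In the excluded cases, the pole at $\mu=0$ is double and adds a term proportional to $\ln F$. For $s=1/2$, expression (33) gives $\pi F^{-5/2}/4-\pi\varepsilon F^{-3/2}$, in agreement with elementary integration.

Replacing $\varepsilon$ by $\varepsilon_0$ changes (33) by $O(F^{2-\mu_1})$, which tends to zero for $s<2/3$. For a level with nonzero polarizability, the quadratic Stark shift changes $w$ by a finite factor at $s=2/3$ and by an exponential factor for $s>2/3$.

For the Martin potential, $s=0.1$, the constant term in (33) vanishes, and $L\sim F^{-10/9}$. For states with $l=0$, formulas (28), (30), and (33) give

$$w=\frac{C^2F^{7/6}}{2D_{0.1}}\exp\Bigg[-\frac{10\sqrt\pi}{9F^{7/6}}\sum_{k=0}^{10}\frac{\Gamma(\frac76-\frac k9)\,\big(-\varepsilon_0F^{1/9}\big)^k}{k!\,\Gamma(\frac83-\frac{10k}9)}\Bigg][1+o(1)], \tag{34}$$

where $D_{0.1}\approx2.5$. The term with $k=6$ is zero. Each of the other ten terms in the exponent grows without bound as $F\to0$, so none of them can be dropped.

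Let us compare these results with the earlier ones. The term $k=0$ in (33) is the exponent found in [4, Eq. (17)], apart from a factor $\sqrt2$ due to the definition of the momentum there. The remaining terms show that the exponent does depend on the energy of the level. For the Martin potential, one correction term is not enough to determine the preexponential factor. The expansion parameter $\varepsilon F^{s/(1-s)}$ ceases to be small as $s\to0$. For this reason, the law $\ln w\propto-1/F$ obtained in [4] in that limit is not the weak-field law of either the Martin or the logarithmic model.

A one-dimensional calculation gives $2C^2e^{-2S}$ in our units. Even with the full action, it overestimates the probability for $l=0$ by the factor $4D$, which grows as $F^{-7/6}$ in the Martin model. On the other hand, if we formally put $V=0$, $\varepsilon=-1$, and $r_0=0$ in (6) and (25), then $2S=4/(3F)$ and $D=2/F$. Expression (28) then becomes the known formula for a short-range well [6], whose exponent was applied to quarkonium in [15].

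Finally, we illustrate the size of the correction with the charmonium parameters of [4]: $m_q=1.29$ GeV, $B=6.87$ GeV$^{1.1}$, and $e_q\mathcal E=(0.135\ \text{GeV})^2$. They correspond to $F\approx10^{-3}$, and a Gaussian trial function gives $\varepsilon_0\approx1.24$ for the ground state. For these rounded values, $r_0\approx9$, $L\approx680$, and $p_{\max}\approx0.51$. Since $p^2$ is concave, the ratio $S/[(L-r_0)p_{\max}]$ lies between $2/3$ and $1$, so that $450<2S<700$. The principal term of (33) alone is about $3800$ and thus overestimates the exponent more than fivefold. The qualitative conclusion of [4] nevertheless stands: within the nonrelativistic Martin model, dissociation into free quarks in such a field is unobservably slow.
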